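\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[A variant of Lehmer's conjecture]{A variant of Lehmer's conjecture: \\ the non-CM case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of any weight $k\ge2$ without complex multiplication and with rational integer Fourier coefficients $a(n)$, for example Ramanujan's $\Delta$. We determine unconditionally the order of magnitude of the number of $n\le x$ with $(n,a(n))=1$. It is that of $x\prod(1-1/p)$, where $p$ runs over the primes up to $x$ which divide $a(p)$ or are at most $\log\log x$. This becomes an asymptotic formula if the primes with $p\mid a(p)$ have density zero. We also prove an analogue of Linnik's theorem: every newform of weight $k\ge 2$ and level $N$ has a prime $p\ll (kN)^{34}$ with $a(p)\not\equiv0\pmod p$, and beyond this point such primes form a proportion $\gg(kN)^{-16}$ of all primes.
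\end{abstract}

\maketitle

\section{Introduction}

Lehmer conjectured that no coefficient of
$$
\Delta(z)=\sum_{n=1}^\infty \tau(n)e^{2\pi i nz}
$$
is zero. Kumar Murty \cite{Mu} proposed a variant in which one asks how often $\tau(n)$ is prime to $n$. More generally, let
$$
f(z)=\sum_{n=1}^\infty a(n)e^{2\pi inz}
$$
be a normalized newform of weight $k\ge2$ and level $N$ with $a(n)\in\Z$, and put
$$
G(x)=\#\{n\le x\mid (n,a(n))=1\}.
$$
We write $L_2(x)=\log\log x$ and $L_3(x)=\log L_2(x)$. The model for this problem is the theorem of Erd\H{o}s \cite{Er} that the number of $n\le x$ with $(n,\varphi(n))=1$ is asymptotic to $e^{-\gamma}x/L_3(x)$.

\begin{thm}[\cite{Mu}]\label{murty}
One has $G(x)\ll x/L_3(x)$.
\end{thm}

For forms of weight $2$ with complex multiplication (CM), Gun and Murty \cite{GM} showed that $G(x)$ is asymptotic to a constant times $x/(L_3(x)\log x)^{1/2}$.

For $\Delta$, and for the other non-CM forms of higher weight, there is an obstacle. Call a prime $p$ \emph{ordinary} if $a(p)\not\equiv0\pmod p$. Since $a(p^m)\equiv a(p)^m\pmod p$, an integer counted by $G(x)$ has only ordinary prime factors. In the CM case these primes can be described (see \cite{LM}). In the non-CM case almost all primes should be ordinary \cite{Go}, but until recently it was not known that $\Delta$ has infinitely many ordinary primes. This was settled by Wang, Yi and Zhang.

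\begin{thm}[\cite{WYZ}]\label{wyz}
The primes with $p\nmid\tau(p)$ have lower density greater than $1/500$.
\end{thm}

For $\Delta$, these results place $G(x)$ between $x/\log x$ and $x/L_3(x)$. Our main theorem gives its true order. Set
$$
V(x)=\prod_{\substack{p\le x\\ p\le L_2(x)\ \text{or}\ p\mid a(p)}}\Bigl(1-\frac1p\Bigr).
$$

\begin{thm}\label{main}
Let $f$ be a normalized newform of weight $k\ge2$ with rational integer Fourier coefficients and without CM. Then
$$
G(x)\asymp x\,V(x).
$$
If the non-ordinary primes of $f$ have density zero, then
$$
G(x)=(1+o(1))\,x\,V(x).
$$
\end{thm}

For a CM form of weight $2$ one has $V(x)\asymp(L_3(x)\log x)^{-1/2}$, so the same product accounts for the order found in \cite{GM}.

\begin{cor}\label{cor}
Let $f$ be as in Theorem \ref{main}.
\begin{enumerate}
\item There is $c>0$ such that $G(x)\gg x/(\log x)^{1-c}$. For $f=\Delta$ one may take $c=1/500$.
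\item One has $G(x)\asymp x/L_3(x)$ if and only if the sum of $1/p$ over the non-ordinary primes in $(L_2(x),x]$ is bounded.
\item If there are $O(x/(\log x)^{1+c})$ non-ordinary primes up to $x$ for some $c>0$, then $G(x)\sim e^{-\gamma}x/L_3(x)$.
\end{enumerate}
\end{cor}

The heuristic of \cite{Go} therefore predicts exactly the constant of Erd\H{o}s, whatever the weight and the level may be. We do not prove that the non-ordinary primes have density zero when $k>2$. In these weights the first assertion of Theorem \ref{main} is unconditional, while the second depends on this open problem.

The proof needs a form of Theorem \ref{wyz} for every $f$. We obtain one which is uniform in the weight and the level. In the next statement the coefficients are arbitrary algebraic integers, and $a(p)\equiv0\pmod p$ means that $a(p)/p$ is an algebraic integer.

\begin{thm}\label{linnik}
There are absolute constants $c_1,c_2>0$ such that, for every normalized newform of weight $k\ge2$, level $N$ and any character, and for all $x\ge c_2(kN)^{34}$,
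$$
\#\{p\le x\mid a(p)\not\equiv0\!\!\pmod p\}\ \ge\ \frac{c_1}{(kN)^{16}}\,\frac{x}{\log x}.
$$
\end{thm}

In particular, the least such prime is $O((kN)^{34})$. It is not bounded, even in level one \cite{JMO}. We have not tried to optimize the exponents.

The sieve argument follows the plan of \cite{Er}, \cite{Mu} and \cite{GM}. The new difficulty is that we sieve by a set of primes whose distribution in Frobenius classes is unknown. This is dealt with in Lemma \ref{small}. We also need the Chebotarev theorem for moduli near $\log x$, beyond the classical range. Here we use the determinant method introduced by OpenAI \cite{OA}, which Banks \cite{Ba} extended to Galois extensions. Proposition \ref{cheb} is a version of his result, and we include its proof. (The zero-free half-plane of \cite{Liu} would also serve.) The proof of Theorem \ref{linnik} uses the strategy of \cite{WYZ}, which started from an observation in \cite[\S15.5]{CDT}: a determinant made from primitives of $f$ is divisible by a large power of a fixed prime. We replace the theta identities of \cite{WYZ}, which are special to $\Delta$, by an argument valid in every weight and level.

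The letters $p$, $q$, $q'$ and $r$ are reserved for primes. Implied constants may depend on $f$ and $\epsilon$, except in Proposition \ref{cheb} and Section \ref{ord}, where they are absolute.

\section{Divisibility of Fourier coefficients}

We use the following zero estimate of Masser and Philippon (see \cite{Ph} or \cite[Theorem 5.1]{Wa}). Kerr \cite{Ke} also applies an estimate of this kind to the method of \cite{OA}.

\begin{thm}\label{zero}
Let $\Sigma\subset\C^c$ be a finite set containing $0$. Suppose that a non-zero polynomial of total degree at most $T$ vanishes at all sums of $c$ elements of $\Sigma$. Then there is a linear subspace $Z\subset\C^c$ of codimension $e\ge1$ such that $\Sigma$ meets at most $T^e$ cosets of $Z$.
\end{thm}

Let $L\subset\C$ be a Galois extension of $\Q$ of degree $n\ge2$, with group $\mathfrak G$ and root discriminant $\rho=|d_L|^{1/n}$. For $\alpha\in L$ put $\|\alpha\|=\max_{\sigma}|\sigma\alpha|$.

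\begin{lem}\label{points}
Let $C\subseteq\mathfrak G$ have $c\ge1$ elements and let $T\ge1$. No non-zero polynomial of degree at most $T$ vanishes at all the points $(\sigma\alpha)_{\sigma\in C}$ with $\alpha$ an integer of $L$ and $\|\alpha\|\le n^2\rho\,T^{c/n}$.
\end{lem}

\begin{proof}
Let $\omega_1,\dots,\omega_n$ be independent integers of $L$ realizing the successive minima $\lambda_1\le\dots\le\lambda_n$ of $\|\cdot\|$. We argue as in \cite{BS}. The trace form is non-degenerate, so the products $\omega_j\omega_l$ with $j\le i$ and $l\le n+1-i$ span $L$. Hence $\lambda_n\le\lambda_i\lambda_{n+1-i}$. Minkowski's second theorem gives $\prod\lambda_i\le|d_L|^{1/2}$, and so $\lambda_n\le\rho$.

Put $S=\lfloor T^{c/n}\rfloor$, and let $\Sigma$ consist of the points attached to $\sum m_i\omega_i$ with $0\le m_i\le S$. By Theorem \ref{zero}, it is enough to show that $\Sigma$ meets more than $T^e$ cosets of any subspace $Z$ of codimension $e\ge1$.

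Let $\alpha_1,\dots,\alpha_s$ be a $\Q$-basis of $\{\alpha\in L\mid(\sigma\alpha)_{\sigma\in C}\in Z\}$. The matrix $(\sigma\alpha_i)$, with rows indexed by $\mathfrak G$, has a set $B$ of $s$ independent rows. Applying $g\in\mathfrak G$ to the corresponding minor shows that the rows in $gB$ are also independent. The rows in $C$ have rank at most $c-e$, so $|gB\cap C|\le c-e$. Averaging over $g$ gives $sc/n\le c-e$, that is, $n-s\ge en/c$. Thus $\Sigma$ meets at least $(S+1)^{n-s}>T^e$ cosets of $Z$.
\end{proof}

\begin{prop}\label{cheb}
Let $C_0\subseteq\mathfrak G$ be stable under conjugation. For $t\ge2$,
$$
\sum_{\substack{p\le t,\ p\nmid d_L\\ {\rm Frob}_p\subseteq C_0}}\frac{\log p}{p}\ \le\ \frac{|C_0|+2}{n}\log t+O(\log n\rho).
$$
\end{prop}

\begin{proof}
Put $C=C_0\cup\{1\}$, $c=|C|$, $w=n^2$ and $T=\lceil n^4t\rceil$. Consider the monomials
$$
X_1^a\prod_{\sigma\in C,\ \sigma\ne1}X_\sigma^{b_\sigma}\qquad\text{with}\qquad s:=T-a-w\sum b_\sigma\ge0 .
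$$
Let $M\le(T+1)^n$ be their number. Let $A$ and $B$ be the sums of $a$ and of $\sum b_\sigma$ over all of them. By symmetry, the sum of $s$ is also $A$. If all exponents but one $b_\sigma$ are fixed, the mean of $wb_\sigma$ is at most the mean of $s$. Hence $wB\le(c-1)A$, and
\begin{equation}\label{AB}
B\le A/n,\qquad TM=2A+wB\le(n+1)A .
\end{equation}

By Lemma \ref{points} there are $M$ integers $\alpha\in L$, with $\|\alpha\|\le H:=n^2\rho T^{c/n}$, such that the values of the monomials at the points $(\sigma\alpha)_{\sigma\in C}$ have a determinant $\mathcal D\ne0$. Clearly $\|\mathcal D\|\le M!\,H^{A+B}$.

Let $p>w$ occur in our sum, and let $\mathfrak p\mid p$ have Frobenius automorphism $\sigma\in C$. In each monomial replace $X_1^a$ by
$$
X_1^{a-p\lfloor a/p\rfloor}(X_1^p-X_\sigma)^{\lfloor a/p\rfloor}.
$$
As $p>w$, this is a unitriangular change of basis of their span, and it leaves $\mathcal D$ unchanged. Since $\alpha^p\equiv\sigma\alpha\pmod{\mathfrak p}$, we get ${\rm ord}_{\mathfrak p}\mathcal D\ge A/p-M$ for every $\mathfrak p\mid p$. Taking the norm of $\mathcal D$, we find that
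$$
\sum_p\Bigl(\frac Ap-M\Bigr)\log p\le(A+B)\log H+M\log M,
$$
where $p$ runs over the primes just considered. Divide by $A$ and use \eqref{AB}. The sum of $(\log p)/p$ over these primes is then at most
$$
\Bigl(1+\frac1n\Bigr)\log H+O(1)\le\frac{c+1}{n}\log t+O(\log n\rho).
$$
The primes $p\le w$ contribute $O(\log n)$.
\end{proof}

\begin{prop}\label{div}
Let $f$ be as in Theorem \ref{main}. There is a constant $q_0$ with the following property. If $m$ is a prime, or a product of two distinct primes, all greater than $q_0$, then for $t\ge2$
$$
\frac{\log t}{\prod_{q\mid m}(q+2)}-O(\log m)\le\sum_{\substack{p\le t\\ m\mid a(p)}}\frac{\log p}{p}\le\frac{\log t}{\prod_{q\mid m}(q-2)}+O(\log m).
$$
\end{prop}

\begin{proof}
By Deligne, there is a representation of ${\rm Gal}(\bar\Q/\Q)$ in $\GL_2(\Z/m)$ which is unramified outside $Nm$ and in which ${\rm Frob}_p$ has trace $a(p)$. Let $L$ be the fixed field of its kernel. Then $n\le m^4$, and $\log\rho\ll\log m$ by Hensel's bound \cite[\S1]{Se}.

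For large $q$ the image modulo $q$ contains $\SL_2(\F_q)$ \cite{Ri}. For distinct $q\ge5$ these groups are perfect and have no common simple quotient. Goursat's lemma, applied to the commutator subgroup of $\mathfrak G$, shows that $\mathfrak G\supseteq\SL_2(\Z/m)$. In particular $n\gg m^3$. In each coset of $\SL_2(\F_q)$ in $\GL_2(\F_q)$, the proportion of matrices of trace zero is $1/(q-1)$ or $1/(q+1)$. Now apply Proposition \ref{cheb} to the set of elements of trace zero and to its complement.
\end{proof}

\section{Non-vanishing of $a(p)$ modulo $p$}\label{ord}

In this section we prove Theorem \ref{linnik}, so $f$ is an arbitrary newform of weight $k\ge2$. Put $u=e^{2\pi iz}$ and $\theta=u\,d/du$. Let
$$
E=1+240\sum_{n\ge1}\sigma_3(n)u^n\equiv1\pmod5
$$
be the Eisenstein series of weight $4$. The group $\Gamma=\Gamma_1(300N)$ has index at most $\mu=(300N)^2$ in $\SL_2(\Z)$. Define
$$
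F(u)=\sum_{5\nmid n}\frac{a(n)}{n}u^n,
$$
and let $F_1,\dots,F_5$ be $F(u)$, $F(u^2)$, $F(u^3)$, $F(u^4)$, $F(u^6)$. The series $g_j=\theta F_j$ are cusp forms of weight $k$ on $\Gamma$. They vanish to different orders at infinity, so they are linearly independent.

\subsection{Approximation modulo powers of $5$}

The next lemma is an effective version of the fact, which goes back to Coleman \cite{Co}, that $F_j$ is nearly overconvergent. The approximation of $\theta^{-1}$ by polynomials in $\theta$ is in the spirit of \cite{GPR}. For quasimodular forms, see \cite[\S5]{Za}. Congruences are between power series whose coefficients are integral above $5$.

\begin{lem}\label{approx}
For every $j$ and every integer $T\ge k$ there is a holomorphic quasimodular form $\Phi$ on $\Gamma$, of weight $k-2+148T$ and depth at most $k-2$, such that
$$
F_j\equiv E^{-37T}\Phi\pmod{5^T}.
$$
\end{lem}

\begin{proof}
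Write $g=g_j=\sum_{5\nmid n}b(n)u^n$. Expanding $(X+(1-X))^{5T+k-1}$ gives a polynomial $\varepsilon\in\Z[X]$ of degree less than $6T$ which is divisible by $X^k$ and congruent to $1$ modulo $(X-1)^{5T}$. Put
$$
Q(X)=X^{1-k}\varepsilon(X^4)=\sum_n Q_nX^n\in\Z[X].
$$
If $Q_n\ne0$, then $n+k-1$ is a multiple of $4$ smaller than $24T$. Both of the operators
$$
\mathsf A=X\frac{d}{dX}+k-1,\qquad\mathsf B=X\frac{d^2}{dX^2}+k\frac d{dX}
$$
kill $X^{1-k}$.

Let $\Lambda=12\,\partial/\partial E_2$ be the usual derivation of quasimodular forms, whose kernel consists of the modular forms. Put $Y=\theta E/(4E)$. Then $\Lambda Y=1$ and
$$
\Lambda\theta^ng=n(n+k-1)\theta^{n-1}g=(\mathsf BX^n)(\theta)g .
$$
Hence
$$
g^{(n)}=\sum_{l=0}^n\frac{(-Y)^l}{l!}(\mathsf B^lX^n)(\theta)g
$$
is killed by $\Lambda$. It is thus modular of weight $k+2n$, and $E^ng^{(n)}$ is holomorphic. It follows that
$$
h=\sum_nQ_n\,E^{-(n+k-1)/2}\,g^{(n)}
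$$
is modular of weight $2-k$, and that $E^{36T}h$ is holomorphic.

Put $J=\frac12\log E$. Expanding $E^{-(n+k-1)/2}=\exp(-(n+k-1)J)$, we obtain the identity of power series
$$
h=\sum_{i,l\ge0}\frac{(-J)^i}{i!}\,\frac{(-Y)^l}{l!}\,(\mathsf B^l\mathsf A^iQ)(\theta)g .
$$
Both $J$ and $Y$ are divisible by $5$, and ${\rm ord}_5(i!)\le i/4$. So the terms with $i+l>2T$ vanish modulo $5^T$. Next, $Q-X^{1-k}$ is divisible by $(X^4-1)^{5T}$ in $\Z[X,X^{-1}]$. So for $1\le i+l\le2T$ the polynomial $\mathsf B^l\mathsf A^iQ$ is divisible by $(X^4-1)^T$, and its values at integers prime to $5$ are divisible by $5^T$. Only the term $i=l=0$ is left, and
$$
h\equiv Q(\theta)g\equiv\sum_{5\nmid n}b(n)n^{1-k}u^n\pmod{5^T}.
$$
We take $\Phi=E^{37T}\theta^{k-2}h$.
\end{proof}

\subsection{A zero estimate}

The Wronskian argument below is the usual one for Fuchsian equations (compare \cite{BB}).

\begin{lem}\label{wronski}
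Let $K,D\ge1$ be integers and put $s_0=kD(D+1)^5$. Let
$$
R=\sum_{e_1+\dots+e_5=D}P_e\,F_1^{e_1}\cdots F_5^{e_5},
$$
where the $P_e$ are modular forms of weight $12K$ on $\SL_2(\Z)$, not all zero. Then $R\ne0$ and ${\rm ord}_{u=0}R\le\mu s_0(K+s_0)$.
\end{lem}

\begin{proof}
For a row vector $v=(v_1,v_2)$ and $w\in\C^5$, put
$$
I_j(z;v)=2\pi i\int_{i\infty}^zg_j(\xi)(v_1\xi+v_2)^{k-2}d\xi,
$$
$$
\mathbf R(z;v,w)=\sum_eP_e(z)\prod_{j=1}^5\bigl(w_j+I_j(z;v)\bigr)^{e_j}.
$$
Thus $R(z)=\mathbf R(z;(0,1),0)$. Let $\mathcal H$ be the space of forms of degree $k-2$ in $v$. For $\gamma\in\Gamma$, a change of variable gives $I_j(\gamma z;v)=I_j(z;v\gamma)+\pi_j(\gamma;v)$, where $\pi_j(\gamma;\cdot)\in\mathcal H$ is the period cocycle of $g_j$. Hence
\begin{equation}\label{equi}
(\mathbf R|_{12K}\gamma)(z;v,w)=\mathbf R(z;v\gamma,w+\pi(\gamma;v)).
\end{equation}

The substitutions on the right form a subgroup of $\SL_2(\C)\ltimes\mathcal H^5$. We claim that its Zariski closure $\mathcal G$ is the whole group. It maps onto $\SL_2(\C)$, and $\mathcal H$ is irreducible, so $\mathcal G\cap\mathcal H^5=\mathcal H\otimes U$ for a subspace $U\subseteq\C^5$. Suppose that a non-zero linear form $(c_j)$ vanishes on $U$. The corresponding image of $\mathcal G$ in $\SL_2(\C)\ltimes\mathcal H$ is then isomorphic to $\SL_2(\C)$. Being reductive, it fixes a point of the affine space $\mathcal H$. So the period cocycle of $\sum c_jg_j$ is a coboundary. The Eichler--Shimura theorem gives $\sum c_jg_j=0$, which is false. This proves the claim.

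If $R=0$, then by \eqref{equi} the polynomial $\mathbf R(z;\cdot,\cdot)$ vanishes on the $\mathcal G$-orbit of $((0,1),0)$. This orbit is dense, so $\mathbf R=0$. But $P_e$ is the coefficient of $w^e$ in $\mathbf R$. Hence $R\ne0$.

The function $z\mapsto\mathbf R(z;\cdot,\cdot)$ takes values in the span $\mathcal V$ of the monomials $v^\alpha w^\beta$ with $|\beta|\le D$ and $|\alpha|=(k-2)(D-|\beta|)$. Its coordinates span a space $\mathcal S$ of holomorphic functions which contains $R$ and has dimension $s\le s_0$. By \eqref{equi}, $\mathcal S$ is stable under $\Gamma$ in weight $12K$, and it is a quotient of the dual of $\mathcal V$. Filtering by the degree in $w$ shows that its composition factors are symmetric powers of the standard representation. So $\Gamma$ acts on $\mathcal S$ with determinant $1$.

The Wronskian of a basis of $\mathcal S$ is therefore non-zero and transforms under $\Gamma$ with weight $s(12K+s-1)$. At every cusp, the elements of $\mathcal S$ are polynomials in $z$ whose coefficients are holomorphic in the local parameter. So the Wronskian is a holomorphic modular form. Taking $R$ as one of the basis vectors, we see that it vanishes at infinity to order at least ${\rm ord}\,R$. The valence formula completes the proof.
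\end{proof}

\subsection{Proof of Theorem \ref{linnik}}

Let $B_0$ be a large absolute integer and put $D=(B_0kN)^2$. Then $\mu k\le D/1000$ and $s_0\le D^7$. Given $x\ge D^{17}$, put
$$
K=\lfloor x/D^8\rfloor\ge D^7,\qquad X=D^8K,\qquad T=KD.
$$
Consider the power series
\begin{equation}\label{cols}
\Delta^iE^{3(K-i)}F_1^{e_1}\cdots F_5^{e_5}\qquad(0\le i\le K,\quad e_1+\dots+e_5=D).
\end{equation}
Their number $M$ satisfies $KD^4/24\le M\le D^{O(K)}$. By Lemma \ref{wronski} they are linearly independent modulo $u^{X+1}$. So the matrix of their coefficients of index at most $X$ has a non-zero $M\times M$ minor $\mathcal D$. We estimate $\mathcal D$ at each place.

By Lemma \ref{approx}, each series \eqref{cols} is congruent modulo $5^T$ to $E^{-37TD}$ times a holomorphic quasimodular form on $\Gamma$ of depth at most $D(k-2)$ and of weight
$$
12K+D(k-2+148T)\le200DT.
$$
These quasimodular forms lie in a space of dimension at most
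$$
kD\cdot20\mu DT=20\mu kKD^3\le M/2 .
$$
Our matrix is thus congruent modulo $5^T$ to a matrix of rank at most $M/2$. By multilinearity, $\mathcal D$ is divisible by $5^{T\lceil M/2\rceil}$ at the places above $5$.

Every conjugate of $f$ is a newform, with $n$-th coefficient at most $2n^{k/2}$ in absolute value. On the circle $|u|=e^{-1/D^8}$ the conjugates of $F_j$ are therefore at most $D^{O(k)}$, while $\Delta$ and $E$ are at most $D^{O(1)}$, and $|u|^{-X}=e^K$. By Cauchy's inequality, all conjugates of the entries are at most $D^{O(K)}$. Hence all conjugates of $\mathcal D$ are at most $D^{O(KM)}$.

Finally, let $d$ be the least positive integer such that $d\,a(n)/n$ is an algebraic integer for all $n\le X$ prime to $5$. Then $d^{DM}5^{-T\lceil M/2\rceil}\mathcal D$ is a non-zero algebraic integer. One of its conjugates has absolute value at least $1$, so
$$
D\log d\ge\tfrac12KD\log5-O(K\log D).
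$$
For large $B_0$ this gives $\log d\ge K/2\ge x/(4D^8)$.

Every prime power dividing $d$ is at most $x$. If $p>\sqrt x$ and $a(p)\equiv0\pmod p$, then $p\nmid d$, because $a(pm)=a(p)a(m)$ and $p\nmid m$ whenever $pm\le x$. The number of $p\le x$ with $a(p)\not\equiv0\pmod p$ is therefore at least
$$
\frac{x}{4D^8\log x}-\sqrt x\ \ge\ \frac{x}{8D^8\log x}.
$$
This proves the theorem. \qed

\section{A sieve lemma}

From now on $f$ is as in Theorem \ref{main}. Let $\cO$ be its set of ordinary primes and let $\delta$ be the lower density of $\cO$ among all primes. By Theorem \ref{linnik}, $\delta>0$. For a set $\cP$ of primes, put
$$
\Psi(t,\cP)=\#\{n\le t\mid p\mid n\Rightarrow p\in\cP\},\qquad
W(t,\cP)=\prod_{p\le t,\ p\notin\cP}\Bigl(1-\frac1p\Bigr).
$$
Note that $W(t,\cP)\gg1/\log t$. For a multiplicative function $g$ with values in $[0,1]$, we have the uniform bound (see \cite[Theorem 01]{HT})
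\begin{equation}\label{hall}
\sum_{n\le t}g(n)\ll t\exp\Bigl(-\sum_{p\le t}\frac{1-g(p)}p\Bigr).
\end{equation}
In particular $\Psi(t,\cP)\ll tW(t,\cP)$.

\begin{lem}\label{sieve}
Uniformly for sets $\cP$ containing all ordinary primes greater than $\log x$, we have
$$
\Psi(x,\cP)\asymp xW(x,\cP).
$$
If $\delta=1$, then $\Psi(x,\cP)=(1+o(1))\,xW(x,\cP)$.
\end{lem}

\begin{proof}
For the lower bound, count the integers $mp\le x$ in which $m\le x^{1/3}$ is composed of primes of $\cP$ and $p>\sqrt x$ is ordinary. As $\delta>0$, their number is
$$
\gg\frac x{\log x}\sum_m\frac1m\ \ge\ \frac x{\log x}\,W(x,\cP)\sum_{n\le x^{1/3}}\frac1n\ \gg\ xW(x,\cP).
$$

Now let $\delta=1$ and fix a small $\eta>0$. Then $W(x^\eta,\cP)\sim W(x,\cP)$. By the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}, the number of $n\le x$ having no prime factor $p\le x^\eta$ outside $\cP$ is
$$
(1+O(\eta)+o(1))\,xW(x,\cP).
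$$
If such an $n$ is not counted by $\Psi(x,\cP)$, then $n=mp$ with $p>x^\eta$ non-ordinary. For each $m$ there are $o(x/(\eta m\log x))$ choices of $p$. The sum of $1/m$ over the possible $m$ is $\ll W(x^\eta,\cP)\log x$. So there are $o(xW(x,\cP))$ such integers. We conclude by letting $\eta$ tend to zero.
\end{proof}

\section{Intermediate results}

Fix $0<\epsilon<1/2$ and set
$$
y=L_2(x),\qquad y_1=y^{1-\epsilon},\qquad y_2=y^{1+\epsilon}.
$$
One expects a prime $q\le y_1$ to divide $a(n)$ for almost all $n\le x$ composed of ordinary primes. We cannot prove this for any given large $q$, since the primes with $q\mid a(p)$ might all be non-ordinary. We show that it fails only for a thin set of $q$. Put $x_0=\exp(y^3)$ and
$$
T_q=\sum_{\substack{x_0<p\le x\\ p\in\cO,\ q\mid a(p)}}\frac1p,\qquad
\cE=\{q\le y_1\mid T_q\le y^{\epsilon/2}\}.
$$

\begin{lem}\label{small}
We have $\sum_{q\in\cE}1/q\ll1$. If $\delta=1$, this sum is $o(1)$.
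\end{lem}

\begin{proof}
Let $\cE'$ consist of the $q\in\cE$ with $q>q_0$, where $q_0$ is large and as in Proposition \ref{div}. Put
$$
\kappa=\sum_{q\in\cE'}\frac1q,\qquad\nu(p)=\#\{q\in\cE'\mid q\text{ divides }a(p)\},
$$
and $Y=L_2(x)-L_2(x_0)\sim y$. In this proof $p$ runs over $(x_0,x]$, so that $\sum1/p=Y+O(y^{-3})$. For $m=q$ or $m=qq'$ with distinct $q,q'\in\cE'$, Proposition \ref{div} and partial summation give
$$
\sum_{m\mid a(p)}\frac1p=\frac Ym\Bigl(1+O\Bigl(\sum_{q\mid m}\frac1q\Bigr)\Bigr)+O\Bigl(\frac{\log y}{y^3}\Bigr).
$$
As $|\cE'|\le y$, it follows that
\begin{align}
\sum\frac{\nu(p)}p&=Y\sum_{q\in\cE'}\Bigl(\frac1q+O\Bigl(\frac1{q^2}\Bigr)\Bigr)+O\Bigl(\frac1y\Bigr),\label{m1}\\
\sum\frac{\nu(p)^2}p&\le Y(\kappa^2+O(\kappa))+o(1).\label{m2}
\end{align}
Since $\kappa\ll\log y$, we deduce that
$$
\sum\frac{(\nu(p)-\kappa)^2}p\ll Y\kappa+1 .
$$
On the other hand, the definition of $\cE$ gives
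\begin{equation}\label{m3}
\sum_{p\in\cO,\ \nu(p)>0}\frac1p\le\sum_{q\in\cE'}T_q\le y^{1-\epsilon/2}=o(Y).
\end{equation}
So the primes with $\nu(p)=0$ have reciprocal sum at least $(\delta-o(1))Y$. Hence $\delta\kappa^2Y\ll Y\kappa+1$, and $\kappa\ll1$. This proves the first assertion.

Suppose that $\delta=1$. By \eqref{m3}, the primes with $\nu(p)>0$ have reciprocal sum $o(Y)$. Cauchy's inequality and \eqref{m2} give $\sum\nu(p)/p=o(Y)$. Since $q_0$ is large, \eqref{m1} then gives $\kappa=o(1)$. Finally, fix $q\le q_0$. Complex conjugation has trace zero in the representation modulo $q$, so the primes with $q\mid a(p)$ have positive density. Thus $T_q\gg y$, and $q\notin\cE$ for large $x$.
\end{proof}

For the primes $q>y_2$ we need only an upper bound.

\begin{lem}\label{large}
We have
$$
\sum_{p\le x,\ p\in\cO}\ \sum_{q>y_2,\ q\mid a(p)}\frac1{pq}\ll y^{-\epsilon/2}.
$$
\end{lem}

\begin{proof}
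Put $w=y^{1+\epsilon/2}$. If $p$ is ordinary, then $0<|a(p)|\le2p^{k/2}$, so $a(p)$ has $O(\log p)$ prime factors. The terms with $q>w\log p$ therefore contribute
$$
\ll\sum_{p\le x}\frac1{pw}\ll y^{-\epsilon/2}.
$$
In the other terms $\log p\ge q/w\ge1$. By Proposition \ref{div} and partial summation,
$$
\sum_{\substack{e^{q/w}\le p\le x\\ q\mid a(p)}}\frac1p\ll\frac yq+\frac{w\log q}q .
$$
These terms contribute $\ll w\sum_{q>y_2}(\log q)/q^2\ll w/y_2=y^{-\epsilon/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let
$$
\cP_1=\{p\in\cO\mid p>y_1\ \text{or}\ p\in\cE\},\qquad\cP_2=\{p\in\cO\mid p>y_2\},
$$
and write $W_i=W(x,\cP_i)$. By Mertens' theorem,
\begin{equation}\label{compare}
\frac{V(x)}{1+\epsilon+o(1)}\le W_2\le V(x)\le W_1\le\frac{V(x)}{1-\epsilon+o(1)}\prod_{q\in\cE}\Bigl(1-\frac1q\Bigr)^{-1}.
\end{equation}
We shall show that
\begin{equation}\label{sandwich}
\Psi(x,\cP_2)-o(xV(x))\ \le\ G(x)\ \le\ \Psi(x,\cP_1)+o(xV(x)).
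\end{equation}

We begin with the upper bound. Let $n\le x$ satisfy $(n,a(n))=1$, so that all its prime factors are ordinary. If $n$ is not counted by $\Psi(x,\cP_1)$, it has a prime factor $q\le y_1$ with $q\notin\cE$, and then $q\nmid a(n)$. For fixed $q$, the indicator function of the integers composed of ordinary primes with $q\nmid a(n)$ is multiplicative. By \eqref{hall}, the number of these up to $x$ is
$$
\ll xW(x,\cO)\,e^{-T_q}\ll xV(x)(\log y)\exp(-y^{\epsilon/2}).
$$
Summing over $q\le y_1$ gives $o(xV(x))$, as required.

For the lower bound, put $\eta=y^{-\epsilon/4}$. If $m\le x^{1-\eta}$, then by \eqref{hall} the number of multiples of $m$ counted by $\Psi(x,\cP_2)$ is
\begin{equation}\label{multiples}
\ll\frac xm\,W(x/m,\cP_2)\ll\frac{xW_2}{\eta m}.
\end{equation}
From the integers counted by $\Psi(x,\cP_2)$ we remove four sets.

\smallskip
(i) \emph{The integers divisible by the square of a prime $p$.} We use \eqref{multiples} for $y_2<p\le x^{1/4}$ and the trivial bound for larger $p$. Their number is $\ll xW_2/(\eta y_2)+x^{3/4}$.

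\smallskip
(ii) \emph{The integers with a prime factor $p>x^{1-2\eta}$.} These have the form $mp$ with $m\le x^{2\eta}$. As $\cO$ has lower density $\delta$, their number is
$$
\ll\frac x{\log x}\prod_{\substack{r\in\cP_2\\ r\le x^{2\eta}}}\Bigl(1-\frac1r\Bigr)^{-1}
\ll xW_2\prod_{\substack{r\in\cO\\ x^{2\eta}<r\le x}}\Bigl(1-\frac1r\Bigr)\ll xW_2\,\eta^{\delta/2}.
$$

(iii) \emph{The multiples of $pq$ with $q\mid a(p)$ and $q>x^\eta$.} For each ordinary $p\le x$ there are $O(\log x)$ choices of $q$. Their number is thus $\ll x^{1-\eta}\,y\log x$.

\smallskip
(iv) \emph{The multiples of $pq$ with $q\mid a(p)$, $q\le x^\eta$ and $p\le x^{1-2\eta}$.} By \eqref{multiples} and Lemma \ref{large}, their number is $\ll xW_2\,y^{-\epsilon/4}$.

\smallskip
Since $V(x)\gg1/\log x$, each of these sets has $o(xV(x))$ elements. An integer $n$ which remains is squarefree, so $a(n)=\prod_{p\mid n}a(p)$. A prime $q\mid n$ does not divide $a(q)$, because it is ordinary. By (ii), (iii) and (iv), it does not divide $a(p)$ for any other $p\mid n$. Hence $(n,a(n))=1$, and \eqref{sandwich} is proved.

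Take $\epsilon=1/4$. By \eqref{compare} and Lemma \ref{small}, $W_1\asymp W_2\asymp V(x)$. Lemma \ref{sieve} and \eqref{sandwich} then give $G(x)\asymp xV(x)$. If $\delta=1$, the same results show, for every $\epsilon$, that
$$
\frac1{1+\epsilon}-o(1)\le\frac{G(x)}{xV(x)}\le\frac1{1-\epsilon}+o(1).
$$
Letting $\epsilon$ tend to zero finishes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By Mertens' theorem,
$$
V(x)\sim\frac{e^{-\gamma}}{L_3(x)}\exp\Bigl(-\sum_{\substack{y<p\le x\\ p\mid a(p)}}\frac1p\Bigr).
$$
This gives (2) and (3). The sum is at most $(1-\delta+o(1))L_2(x)$, so (1) holds for every $c<\delta$. For $\Delta$ we apply Theorem \ref{wyz}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} W. D. Banks, \emph{Landau--Siegel zeros over a base field and effective Brauer--Siegel}, arXiv:2610.31402.

\bibitem{BB} D. Bertrand and F. Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. {\bf 18} (1985), 181--192.

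\bibitem{BS} M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman and Y. Zhao, \emph{Bounds on $2$-torsion in class groups of number fields and integral points on elliptic curves}, J. Amer. Math. Soc. {\bf 33} (2020), 1087--1099.

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem{Co} R. Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. {\bf 124} (1996), 215--241.

\bibitem{Er} P. Erd\H{o}s, \emph{Some asymptotic formulas in number theory}, J. Indian Math. Soc. {\bf 12} (1948), 75--78.

\bibitem{Go} F. Q. Gouv\^ea, \emph{Non-ordinary primes: a story}, Experiment. Math. {\bf 6} (1997), 195--205.

\bibitem{GPR} A. Graham, V. Pilloni and J. Rodrigues Jacinto, \emph{$p$-adic interpolation of Gauss--Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions}, preprint, 2023.

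\bibitem{GM} S. Gun and V. Kumar Murty, \emph{A variant of Lehmer's conjecture, II: The CM-case}, arXiv:1403.4706.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{JMO} S. Jin, W. Ma and K. Ono, \emph{A note on non-ordinary primes}, arXiv:1511.06725.

\bibitem{Ke} B. Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099.

\bibitem{LM} N. Laptyeva and V. Kumar Murty, \emph{Fourier coefficients of forms of CM-type}, Indian J. Pure Appl. Math. {\bf 45} (2014), 747--758.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{Mu} V. Kumar Murty, \emph{A variant of Lehmer's conjecture}, J. Number Theory {\bf 123} (2007), 80--91.

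\bibitem{OA} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, 2026, github.com/openai/math.

\bibitem{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France {\bf 114} (1986), 355--383.

\bibitem{Ri} K. Ribet, \emph{On $l$-adic representations attached to modular forms II}, Glasgow Math. J. {\bf 27} (1985), 185--194.

\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES {\bf 54} (1981), 123--201.

\bibitem{Wa} M. Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups}, Springer, 2000.

\bibitem{WYZ} H. Wang, S. Yi and B. Zhang, \emph{A positive proportion of primes are ordinary for Ramanujan's discriminant}, arXiv:2612.16169.

\bibitem{Za} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of Modular Forms, Springer, 2008, 1--103.

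\end{thebibliography}

\end{document}
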